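\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\P{{\rm P}}
\def\E{{\rm E}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\def\osc{{\rm osc}}
\def\T{\textsf{T}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\allowdisplaybreaks
\title{Parrondo's paradox for arbitrary schedules of redistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the games of Toral (2002), each turn is either a transfer of one unit between two of $N\ge2$ players (game $A'$) or a play of Parrondo's game $B$ by one of them. For a one-parameter family of fair capital-dependent games $B$, Ethier and Lee (2012) determined when the patterns $(A')^rB^s$ are winning. We treat every schedule of the two games, periodic or not, and every fair game $B$, capital-dependent or history-dependent. The total profit grows linearly if and only if the coins of game $B$ are favorable on average and the schedule switches games with positive lower frequency. A central limit theorem holds whenever $B$ is played infinitely often. We also classify the schedules of the one-player games, which proves a 2009 conjecture of Ethier and Lee, and we prove their two conjectures about variances as $N\to\infty$.
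\end{abstract}

\section{Introduction}

In Parrondo's games a player wins or loses one unit on each toss of a coin. Game $A$ uses a fair coin. Game $B$ uses a coin with win probability $p_x=1-q_x\in(0,1)$, where $x$ is the player's state. In the \textit{capital-dependent} game, $x\in\{0,1,2\}$ is his capital modulo 3. In the \textit{history-dependent} game of Parrondo, Harmer, and Abbott (2000), $x=0,1,2,3$ according as his last two results were loss-loss, loss-win, win-loss, or win-win. Game $B$ is asymptotically fair when
\begin{equation}\label{fair}
p_0p_1p_2=q_0q_1q_2\quad\text{(capital)},\qquad p_0p_1=q_2q_3\quad\text{(history)},
\end{equation}
and we assume this throughout. The usual examples are, respectively,
\begin{equation}\label{rho}
p_0=\frac{\rho^2}{1+\rho^2},\qquad p_1=p_2=\frac1{1+\rho},
\end{equation}
with $\rho>0$, and
\begin{equation}\label{kappa}
p_0=\frac1{1+\kappa},\qquad p_1=p_2=\frac{\lambda}{1+\lambda},\qquad p_3=1-\frac{\lambda}{1+\kappa},
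\end{equation}
with $\kappa>0$ and $0<\lambda<1+\kappa$. Parrondo's own coins have $\rho=1/3$. The paradox is that a combination of the two fair games can be winning.

Toral (2002) replaced game $A$ by a redistribution of wealth among $N\ge2$ players. In his game $A'$, an ordered pair of distinct players is drawn uniformly and the first pays one unit to the second. We count this as a loss for the first and a win for the second. In the $N$-player game $B$, a uniformly drawn player tosses the coin that his own state prescribes. Although $A'$ leaves the total capital unchanged, Toral's simulations showed a gain when it is mixed at random with either version of $B$.

The rigorous results on the sign of the gain concern random mixtures and two-block patterns. For one player, Pyke (2003) treated capital-dependent mixtures. Ethier and Lee (2009) proved that under (\ref{rho}) with $\rho<1$ each pattern $A^rB^s$ other than $AB$ is winning. They conjectured that under (\ref{kappa}) each pattern $A^rB^s$ is winning if $\kappa<\lambda<1$ or $\kappa>\lambda>1$, and they verified this for particular $\kappa$ and $\lambda$. For $N\ge2$ players and the coins (\ref{rho}), Ethier and Lee (2012) proved that the mean profit has the sign of $1-\rho$, both for mixtures and for the patterns $(A')^rB^s$. They named the theorem on patterns as the one unlikely to carry over to the history-dependent game. Their central limit theorem (CLT) assumes, outside some computed cases, that the variance parameter is positive.

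Less is known about general patterns. For one player, Dinis (2008) identified $ABABB$ as the best pattern of the capital-dependent games. Luck (2019) derived formulas for the gain of an arbitrary pattern in the limit of nearly fair coins, and he observed that with long blocks only the interfaces contribute. Liang and Chen (2023) proved a conjecture on periodic patterns in a different model, a two-armed slot machine. We know of no earlier proof of the sign for all patterns in any of the games considered here.

Our results are as follows. A \textit{schedule} is any nonrandom sequence of the two games. Let $S_n$ be the total profit after $n$ turns, let $R_n$ be the number of runs of $B$s among those turns, and let $\beta$ be the unweighted average of $p_x-q_x$ over the three or four states. We show that, for both versions of game $B$, all coins satisfying (\ref{fair}) with $\beta\ne0$, all $N\ge2$, and uniformly distributed initial states,
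\begin{equation}\label{main}
c_NR_n\le \E[S_n]/\beta\le C_NR_n\qquad\text{for every schedule and every $n$}.
\end{equation}
The positive constants depend only on the coins and on $N$. If $\beta=0$, then $\E[S_n]=0$. It follows that $\liminf S_n/n>0$ a.s.\ if and only if $\beta>0$ and $\liminf R_n/n>0$ (Theorem \ref{classification}). In particular, the mean profit of \textit{every} periodic pattern that uses both games has the sign of $\beta$. For the families (\ref{rho}) and (\ref{kappa}),
\begin{equation}\label{betas}
\beta=\frac{(1-\rho)^3}{3(1+\rho)(1+\rho^2)}\qquad\text{and}\qquad
\beta=\frac{(1-\lambda)(\lambda-\kappa)}{2(1+\kappa)(1+\lambda)},
\end{equation}
respectively. We deduce (\ref{main}) from its one-player analogue. For one player, too, every periodic pattern has the sign of $\beta$, with the single exception of $AB$ in the capital-dependent game. This contains the 2009 conjecture. For $N\ge2$ we also prove a CLT for every schedule with infinitely many $B$s, with no assumption on the variance.

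Ethier and Lee (2012, Sections 8 and 9) made two conjectures about $(A')^rB^s$ as $N\to\infty$. The first is that the limit of the variance parameter depends on $r$ and $s$ only through $\gamma=r/(r+s)$. The second is that the expected sample variance of the players' capitals is asymptotic to that of the mixture $\gamma A'+(1-\gamma)B$. We prove both, for every periodic pattern $w$ in which $A'$ has frequency $\gamma$. We also account for the small gap that they found between the variance parameters of mixture and pattern:
\begin{equation}\label{gap}
\lim_{N\to\infty}(\sigma^{(N)}_{(\gamma,1-\gamma)})^2-\lim_{N\to\infty}(\sigma_w^{(N)})^2=\gamma(1-\gamma)\mu'(\gamma)^2,
\end{equation}
where $\mu(\gamma)$ is the mean profit per turn of the mixture.

The proofs of the sign use the three-state and four-state structure, and we make no claim about larger moduli or longer memories. Nor do we treat Toral's third model, in which wealth passes from richer to poorer neighbors.

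\section{Mean profit for one capital-dependent player}\label{capital}

We start with notation common to the two versions. Let $\Sigma$ be the set of states. A win takes $x$ to $x^+$ and a loss takes it to $x^-$. Thus $x^\pm=x\pm1$ (mod 3) in the capital-dependent case, while $x^+=2x+1$ and $x^-=2x$ (mod 4) in the history-dependent case. The one-player transition matrices are given by
$$
\bm P_A(x,x^\pm):=1/2,\qquad \bm P_B(x,x^+):=p_x,\qquad \bm P_B(x,x^-):=q_x.
$$
Distributions are row vectors and functions are column vectors. Let $\bm u$ be the uniform distribution, so that $\bm u\bm P_A=\bm u$, and put
$$
\zeta_x:=p_x-q_x,\qquad \beta:=\bm u\bm\zeta,\qquad \delta:=\min_x\min(p_x,q_x).
$$
Two tosses can lead from any state to any state. Hence all entries of a product of two or more factors $\bm P_A$, $\bm P_B$ are at least $\delta^2$.

If $\bm\pi_B$ is the stationary distribution of $\bm P_B$ (see Ethier and Lee 2009, Sections 3 and 4), then $\bm\pi_B\bm\zeta$ equals
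$$
\frac{3(p_0p_1p_2-q_0q_1q_2)}{2+p_0p_1p_2+q_0q_1q_2}\qquad\text{or}\qquad
\frac{p_0p_1-q_2q_3}{p_0p_1+2p_0q_3+q_2q_3}.
$$
So (\ref{fair}) says that $\bm\pi_B\bm\zeta=0$.

For a word $w=w_1\cdots w_n$ in the letters $A$ and $B$, let $F(w)$ be the expected profit of one player who starts with distribution $\bm u$ and plays $w$. With the convention that $w_k=A$ for $k\le0$, define
\begin{align*}
R(w)&:=\#\{k\le n: w_{k-1}w_k=AB\},\\
R^*(w)&:=\#\{k\le n: w_{k-1}w_k=AB,\ w_{k-3}w_{k-2}\ne AB\}.
\end{align*}
A \textit{run} is a maximal string of consecutive $B$s. Thus $R$ counts all runs, and $R^*$ omits those immediately preceded by $ABA$. The letters $c$ and $C$ denote positive constants that depend only on the coins, while $c_N$ and $C_N$ may depend on $N$ as well. Their values may change from line to line.

For the rest of this section the game is capital-dependent. The matrix $\bm P_B$ has trace 0 and, by (\ref{fair}), determinant
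$$
\Delta:=p_0p_1p_2+q_0q_1q_2=2\sqrt{p_0q_0p_1q_1p_2q_2}\in(0,1/4].
$$
Its characteristic polynomial is therefore $(t-1)(t^2+t+\Delta)$, and we can write $\Delta=ab$ with $a,b>0$ and $a+b=1$. By the Cayley--Hamilton theorem, $(\bm P_B^2+\bm P_B+\Delta\bm I)\bm\zeta$ is fixed by $\bm P_B$, hence is constant. Its $\bm\pi_B$-mean is 0, so
\begin{equation}\label{CH1}
(\bm P_B^2+\bm P_B+\Delta\bm I)\bm\zeta=\bm0.
\end{equation}
Also,
\begin{equation}\label{start}
\bm u\bm P_B\bm\zeta=\frac13\sum_x\Big(1+\frac{\zeta_{x-1}-\zeta_{x+1}}2\Big)\zeta_x=\beta,
\end{equation}
and $\bm\nu\bm P_A=(3\bm u-\bm\nu)/2$ for every distribution $\bm\nu$. Consequently, if $\bm\nu$ is the current distribution of the player's state, then $(\bm\nu\bm\zeta,\bm\nu\bm P_B\bm\zeta)=\beta(y,z)$, where the point $(y,z)$ starts at $(1,1)$ and moves by
$$
T_A(y,z):=\Big(\frac{3-y}2,\frac{3-z}2\Big),\qquad T_B(y,z):=(z,-z-\Delta y).
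$$
Let us say that a play of $B$ from $(y,z)$ \textit{earns} $y$. Then $F(w)$ is $\beta$ times the total earnings. A single play may earn a negative amount, but the next lemma will imply that a run never does.

\begin{lemma}\label{polygon}
The maps $T_A$ and $T_B$ send the polygon
$$
\Omega:=\{(y,z):|y|\le3,\ |z|\le3,\ -3b\le z+ay\le3\}
$$
into itself. Moreover,

\emph{(i)} $y\ge0$, $z\ge0$, and $y+z\ge3\Delta/2$ on $T_A(\Omega)$;

\emph{(ii)} $z\le3-3\Delta$ on $T_B(\Omega)$;

\emph{(iii)} $z\ge-3+3\Delta$ on $T_B^2(\Omega)$.
\end{lemma}

\begin{proof}
Take $(y,z)\in\Omega$, put $\ell:=z+ay$, and mark images with primes. Under $T_A$ we have $y',z'\in[0,3]$ and $\ell'=(3+3a-\ell)/2\in[3a/2,3]$. Since $y+z=\ell+by\le3+3b$, we also have $y'+z'\ge3a/2\ge3\Delta/2$.

Under $T_B$ we have $y'=z$ and $\ell'=-b\ell\in[-3b,3b^2]$. As $b^2+a=1-\Delta$, it follows that
$$
z'=-b\ell-az\in[-3,3-3\Delta].
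$$
If $(y,z)$ is itself in $T_B(\Omega)$, then $\ell\le3b^2$, so $z'\ge-3b^3-3a\ge-3+3\Delta$.
\end{proof}

\begin{theorem}\label{thm-capital}
Let game $B$ be capital-dependent, and let $w$ be any word. If $\beta=0$, then $F(w)=0$. Otherwise
$$
(\Delta/4)R^*(w)\le F(w)/\beta\le CR^*(w).
$$
\end{theorem}

\begin{proof}
It suffices to bound the total earnings. The point $(1,1)$ lies in $\Omega$ and is fixed by $T_A$, so every run starts from some $(y,z)\in T_A(\Omega)$. Put $t_0:=y$, $t_1:=z$, and $t_{k+2}:=-t_{k+1}-\Delta t_k$. A run of length $s$ ends at $(t_s,t_{s+1})$ and earns $G_s:=t_0+\cdots+t_{s-1}$. Now
$$
G_1=y,\quad G_2=y+z,\quad G_3=(1-\Delta)y,\quad G_{s+3}=(1-\Delta)G_{s+1}+\Delta G_s,
$$
so (i) and induction give
\begin{equation}\label{run}
0\le 3y/4\le G_s\le6,\qquad s\ge1.
\end{equation}

Suppose that this run is followed by exactly $r$ plays of $A$ and then by another run. The second run starts with first coordinate
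$$
\tilde y=1+(-1/2)^r(t_s-1),
$$
and it is counted by $R^*$ unless $r=s=1$. There are four cases.
\begin{itemize}
\item If $r=1$ and $s\ge2$, then $t_s\le3-3\Delta$ by (ii), so $\tilde y\ge3\Delta/2$.
\item If $r=2$ and $s\ne2$, then $t_s\ge-3+3\Delta$ by (i) or (iii), so $\tilde y\ge3\Delta/4$.
\item If $r\ge3$, then $\tilde y\ge1/2$ because $|t_s-1|\le4$.
\item If $r=s=2$, then the earlier run earns $G_2\ge3\Delta/2$ by (i).
\end{itemize}
By (\ref{run}), in each case one of the two runs earns at least $\Delta/2$. The first run of $w$ earns at least $3/4$. Thus every run counted by $R^*$ can be charged to a run, itself or its predecessor, that earns at least $\Delta/2$. No run is charged more than twice, and no run has negative earnings. This proves the lower bound.

For the upper bound, group each run counted by $R^*$ with the uncounted runs that directly follow it. Within a group, every run but the last has length 1 and is followed by a single $A$, so the starting points are iterates of $T_A\circ T_B$. This affine map fixes $(0,3)$, and its linear part has eigenvalues $a/2$ and $b/2$. The first coordinates of the iterates therefore tend to 0 geometrically, uniformly on $\Omega$. Together with (\ref{run}) for the last run, this shows that each group earns at most $C$.
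\end{proof}

\section{Mean profit for one history-dependent player}\label{history}

Here we look for coordinates in which both games act on the expected profit by taking averages. The matrix
$$
\bm P_B=\begin{pmatrix}q_0&p_0&0&0\\0&0&q_1&p_1\\q_2&p_2&0&0\\0&0&q_3&p_3\end{pmatrix}
$$
has characteristic polynomial
$$
(t-1)[t^3+(q_3-q_0)t^2+(p_0q_3-q_1p_2)t+(q_1-q_3)(p_2-p_0)].
$$
Let $\bm\phi:=(-1,-1,1,1)^\T$ and $\bm\psi:=(-1,1,-1,1)^\T$ be the older and the newer of the two results recorded in the state. Then
\begin{equation}\label{actions}
\begin{gathered}
\bm P_B\bm\phi=\bm P_A\bm\phi=\bm\psi,\qquad \bm P_B\bm\psi=\bm\zeta,\qquad \bm P_A\bm\psi=\bm0,\\
\bm P_A\bm\zeta=\beta\bm1+(p_2-q_3-\beta)\bm\psi.
\end{gathered}
\end{equation}
In particular $\bm\pi_B\bm\phi=\bm\pi_B\bm\zeta=0$. The argument for (\ref{CH1}) shows that the cubic factor, evaluated at $\bm P_B$, annihilates $\bm\phi$. That is,
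\begin{equation}\label{CH2}
\bm P_B\bm\zeta+(q_3-q_0)\bm\zeta+(p_0q_3-q_1p_2)\bm\psi+(q_1-q_3)(p_2-p_0)\bm\phi=\bm0.
\end{equation}
Define four functions on $\Sigma$ and four numbers by
\begin{gather*}
\bm f_3:=\bm0,\quad \bm f_2:=\bm\psi,\quad \bm f_1:=(q_1-q_3)\bm\phi,\quad \bm f_0:=(q_3\bm\psi+\bm\zeta-p_2\bm f_1)/q_2,\\
\theta_3=\theta_2:=q_3,\qquad \theta_1:=q_1,\qquad \theta_0:=(p_1p_2-\beta)/q_2.
\end{gather*}

\begin{lemma}\label{duality}
For $j=0,1,2,3$,
$$
q_3\bm\psi+\bm P_B\bm f_j=\sum_k\bm P_B(j,k)\bm f_k,\qquad
q_3\bm\psi+\bm P_A\bm f_j=\theta_j\bm\psi+1_{\{j=0\}}\frac{\beta}{q_2}\bm1.
$$
\end{lemma}

\begin{proof}
For $j=1,2,3$, both identities are immediate from (\ref{actions}) and the definitions. Let $j=0$ and multiply through by $q_2$. The first identity becomes
$$
\bm P_B\bm\zeta+q_3\bm\zeta+(q_3-q_1p_2)\bm\psi=q_0q_3\bm\psi+q_0\bm\zeta+(p_0-p_2)(q_1-q_3)\bm\phi,
$$
which is (\ref{CH2}). The left side of the second becomes
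$$
\beta\bm1+[q_2q_3+p_2-q_3-\beta-p_2(q_1-q_3)]\bm\psi=\beta\bm1+(p_1p_2-\beta)\bm\psi,
$$
as required.
\end{proof}

\begin{theorem}\label{thm-history}
Let game $B$ be history-dependent, and let $w$ be any word. If $\beta=0$, then $F(w)=0$. Otherwise
$$
\delta^5R(w)\le F(w)/\beta\le CR(w).
$$
\end{theorem}

\begin{proof}
Since $\bm P_B^k\bm\zeta\to\bm0$ geometrically, the expected profit from any run is at most $C$ in absolute value. This gives the upper bound.

Interchanging wins and losses replaces $p_x$ by $q_{3-x}$. It preserves (\ref{fair}) and $\delta$, changes the signs of $F$ and $\beta$, and interchanges $p_1$ and $q_2$. So we may assume that $p_1\le q_2$. Then $p_0\ge q_3$ by (\ref{fair}), whence $2\beta=p_0+p_1-q_2-q_3\ge p_1-q_2$. Thus $q_2\theta_0\le p_1+(q_2-p_1)/2\le q_2$, that is, $\theta_0\le1$.

Let $w=w_1\cdots w_n$. Write $\bm\nu_k$ for the distribution of the state and $F_k$ for the expected profit after $k$ turns, and define a column vector $\bm z_k$ by
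$$
z_k(j):=q_3(F_k-\bm\nu_k\bm\psi)+\bm\nu_k\bm f_j,\qquad j=0,1,2,3.
$$
With $\bm e:=(1,0,0,0)^\T$, we have
\begin{equation}\label{zfacts}
\bm z_0=(\beta/q_2)\bm e,\qquad z_k(2)-z_k(3)=\bm\nu_k\bm\psi,\qquad q_3F_k=q_3z_k(2)+p_3z_k(3).
\end{equation}
For $k\ge1$ we have $F_k-\bm\nu_k\bm\psi=F_{k-1}$, and therefore
$$
z_k(j)=z_{k-1}(3)+\bm\nu_{k-1}(q_3\bm\psi+\bm P_{w_k}\bm f_j).
$$
By Lemma \ref{duality}, $\bm z_k=\bm P_B\bm z_{k-1}$ if $w_k=B$, while
\begin{equation}\label{zA}
z_k(j)=\theta_jz_{k-1}(2)+(1-\theta_j)z_{k-1}(3)+1_{\{j=0\}}\beta/q_2\qquad\text{if $w_k=A$}.
\end{equation}
If $\beta=0$, then every $\bm z_k$ vanishes, and so does $F(w)$. Assume now that $\beta\ne0$.

Put $\tilde{\bm P}_B:=\bm P_B$, and let $\tilde{\bm P}_A$ be the stochastic matrix whose row $j$ is $(0,0,\tilde\theta_j,1-\tilde\theta_j)$, where $\tilde\theta_j:=\max(\theta_j,0)$. We claim that, componentwise,
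\begin{equation}\label{super}
\bm z_k/\beta\ge\tilde{\bm P}_{w_k}\bm z_{k-1}/\beta+1_{\{w_k=A\}}\delta^2\bm e.
\end{equation}
This is clear unless $w_k=A$ and $\theta_0<0$, and then only component 0 is in question. In that case $p_1p_2<\beta<1$. Since $\bm\nu_{k-1}\bm\psi\le1$, equations (\ref{zfacts}) and (\ref{zA}) give
$$
z_k(0)\ge z_{k-1}(3)+\theta_0+\beta/q_2=z_{k-1}(3)+p_1p_2/q_2\ge z_{k-1}(3)+\delta^2\beta,
$$
which proves the claim.

Define probability vectors backward in time by $\bm\alpha_n:=(0,0,q_3,p_3)$ and $\bm\alpha_{k-1}:=\bm\alpha_k\tilde{\bm P}_{w_k}$. Iterating (\ref{super}), and using (\ref{zfacts}) and the convention $w_0=A$, we get
\begin{equation}\label{occupation}
q_3F(w)/\beta=\bm\alpha_n\bm z_n/\beta\ge\delta^2\sum_{0\le k\le n:\,w_k=A}\alpha_k(0).
\end{equation}
It remains to show that $\alpha_k(0)\ge\delta^3$ whenever a run starts at turn $k+1$. If the run has length $s$, then $\bm\alpha_k=\bm\alpha_{k+s}\bm P_B^s$. For $s\ge2$ this gives $\alpha_k(0)\ge\delta^2$. For $s=1$ it gives $\alpha_k(0)\ge\delta\alpha_{k+1}(2)$. In the latter case, either $k+1=n$ and $\alpha_{k+1}(2)=q_3\ge\delta$, or $w_{k+2}=A$ and
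$$
\alpha_{k+1}(2)\ge\delta[1-\alpha_{k+2}(0)]\ge\delta^2.
$$
The last step holds because $\alpha_n(0)=0$ and no entry in column 0 of $\tilde{\bm P}_A$ or $\tilde{\bm P}_B$ exceeds $1-\delta$. So the right side of (\ref{occupation}) is at least $\delta^5R(w)$.
\end{proof}

\section{Mean profit for the ensemble}\label{ensemble}

From here on, game $B$ may be of either type unless we say otherwise. A schedule is an infinite word $w=w_1w_2\cdots$, in which the letter $A$ stands for game $A'$ when $N\ge2$. Let $R_n$ and $R_n^*$ be the values of $R$ and $R^*$ on $w_1\cdots w_n$. After $n$ turns, player $i$ has state $X_n^{[i]}$ and profit $S_n^{[i]}$. Put $\bm X_n:=(X_n^{[1]},\ldots,X_n^{[N]})$ and $S_n:=\sum_iS_n^{[i]}$.

As Ethier and Lee (2012, Section 3) observed, the state of a single player is a Markov chain. For $N\ge2$ its transition matrices are $\bm Q_A:=\bm I+\bm L_A/N$ and $\bm Q_B:=\bm I+\bm L_B/N$, where
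$$
\bm L_A:=2(\bm P_A-\bm I),\qquad \bm L_B:=\bm P_B-\bm I.
$$
We use this observation in the following form. A given player takes part in each $A$ with probability $2/N$ and in each $B$ with probability $1/N$, independently from turn to turn. Conditionally on the turns in which he takes part, he plays the one-player games along the corresponding subword. This is why the preceding theorems were needed for all words.

\begin{theorem}\label{thm-ensemble}
Let $N\ge2$, and let each $X_0^{[i]}$ have distribution $\bm u$. If $\beta=0$, then $\E[S_n]=0$ for every schedule and every $n$. Otherwise, for every schedule and every $n$,
$$
cN^{-3}R_n\le\E[S_n]/\beta\le CNR_n.
$$
\end{theorem}

\begin{proof}
Let $W$ be the random subword of $w_1\cdots w_n$ played by player 1, so that $\E[S_n]=N\E[F(W)]$. Deleting letters cannot increase the number of runs, so $R^*(W)\le R(W)\le R_n$. By Theorems \ref{thm-capital} and \ref{thm-history}, it is enough to show that $\E[R^*(W)]\ge N^{-4}R_n$.

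Suppose that a run of $w$ starts at $k\le n$, and regard the letters with nonpositive index as always kept. If $w_{k-3}w_{k-2}\ne AB$, consider the event that letters $k-3,\ldots,k$ are all kept. If $w_{k-3}w_{k-2}=AB$, consider the event that letter $k-2$ is deleted and the other three are kept. Since $1-1/N\ge1/N$, the event has probability at least $N^{-4}$ in both cases. When it occurs, letter $k$ starts a run of $W$ that is counted by $R^*(W)$. Summing over $k$ completes the proof.
\end{proof}

\section{Limit theorems for arbitrary schedules}\label{limits}

We pass from means to sample paths by a martingale decomposition. The method is standard; see Sethuraman and Varadhan (2005) for time-inhomogeneous chains. It needs some care here because a schedule may contain arbitrarily long strings of $A'$, during which $S_n$ is frozen and $\bm X_n$ need not mix.

To include $N=1$, set $\bm Q_A:=\bm P_A$ and $\bm Q_B:=\bm P_B$ in that case. Put $\bm Q_{k,n}:=\bm Q_{w_{k+1}}\cdots\bm Q_{w_n}$, let $\osc\,\bm f:=\max\bm f-\min\bm f$, and let $\|\cdot\|$ be the maximum norm. Any two one-player turns multiply oscillations by at most $\eta^2:=1-\delta^2$. A given player takes part in each turn with probability at least $1/N$, so conditioning on his subword gives
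\begin{equation}\label{contract}
\osc(\bm Q_{k,n}\bm f)\le\eta^{-1}\Big(1-\frac{1-\eta}N\Big)^{n-k}\osc\,\bm f\le Ce^{-c(n-k)/N}\osc\,\bm f.
\end{equation}
Let $\bm\zeta_A:=\bm0$ and $\bm\zeta_B:=\bm\zeta$. Fix a distribution $\bm\nu$ on $\Sigma$ and define
$$
m_n:=\bm\nu\bm Q_{0,n-1}\bm\zeta_{w_n},\qquad
\bm h_n:=\frac1N\sum_{k>n}(\bm Q_{n,k-1}\bm\zeta_{w_k}-m_k\bm1).
$$
The $k$th summand has mean 0 under $\bm\nu\bm Q_{0,n}$, and it vanishes if $w_k=A$. With $\tau_n:=\inf\{j\ge1:w_{n+j}=B\}$, we obtain from (\ref{contract}) and the definition that
\begin{equation}\label{h}
\|\bm h_n\|\le Ce^{-c\tau_n/N},\qquad \bm h_{n-1}=\bm Q_{w_n}\bm h_n+(\bm\zeta_{w_n}-m_n\bm1)/N.
\end{equation}
A different choice of $\bm\nu$ changes each $\bm h_n$ only by a constant.

Let $\F_n$ be the history through turn $n$. Given $\F_{n-1}$, the expected profit of player $i$ at turn $n$ is $\zeta_{w_n}(X_{n-1}^{[i]})/N$. By (\ref{h}), whatever the distribution of $\bm X_0$,
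$$
M_n^{[i]}:=S_n^{[i]}-\frac1N\sum_{k=1}^nm_k+h_n(X_n^{[i]})-h_0(X_0^{[i]})
$$
is a martingale. Its $n$th increment is $D_n^{[i]}-\E[D_n^{[i]}\mid\F_{n-1}]$, where
\begin{equation}\label{D}
D_n^{[i]}:=S_n^{[i]}-S_{n-1}^{[i]}+h_n(X_n^{[i]})-h_n(X_{n-1}^{[i]}).
\end{equation}
Note that $D_n^{[i]}=0$ unless player $i$ takes part in turn $n$. Put $M_n:=\sum_iM_n^{[i]}$ and $D_n:=\sum_iD_n^{[i]}$. Then $M_n$ has bounded increments and
\begin{equation}\label{approx}
\Big|S_n-\sum_{k=1}^nm_k-M_n\Big|\le CN.
\end{equation}

Let $K_n$ be the number of $B$s among $w_1,\ldots,w_n$. If $K_n\to\infty$, cut the schedule after each $B$, obtaining \textit{blocks} of the form $A\cdots AB$ (possibly with no $A$).

\begin{lemma}\label{blocks}
Let $N\ge2$.

\emph{(i)} If turns $k+1,\ldots,l$ form three blocks, then $\E[(M_l-M_k)^2]\ge(\delta/N)^3$.

\emph{(ii)} If they form $2N$ blocks, then there is a distribution $\omega$ on $\Sigma^N$ such that $\P(\bm X_l=\bm y\mid\bm X_k=\bm x)\ge(\delta/N)^{2N}\omega(\bm y)$ for all $\bm x$ and $\bm y$.
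\end{lemma}

\begin{proof}
Condition on $\F_k$ and on the ordered pairs drawn at the plays of $A'$ in these turns. The pairs are independent of $\F_k$ and of the randomness used in game $B$. Any prescription of the players and results at $j$ plays of $B$ has conditional probability at least $(\delta/N)^j$.

For (i), prescribe player 1 at all three plays. Compare three wins with three losses in the capital-dependent case, and with a loss followed by two wins in the history-dependent case. The two prescriptions give the same $\bm X_l$, and values of $S_l$ that differ by at least 2. Hence $|M_l-M_k|\ge1$ under at least one of them.

For (ii), prescribe player $i$ at plays $2i-1$ and $2i$ of game $B$. In the capital-dependent case two results can add any residue, so they can be chosen to make $\bm X_l=\bm0$. In the history-dependent case prescribe wins throughout. Either way the resulting $\bm X_l$ does not depend on $\bm x$, and we let $\omega$ be its distribution as the pairs vary.
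\end{proof}

\begin{theorem}\label{thm-limit}
Let the schedule and the distribution of $\bm X_0$ be arbitrary.

\emph{(a)} For $N\ge1$, $(S_n-\E[S_n])/n\to0$ a.s., and a change of initial distribution changes $\E[S_n]$ by at most $CN$.

\emph{(b)} If $N\ge2$ and $K_n\to\infty$, then $c_NK_n-C_N\le\Var(S_n)\le C_N(K_n+1)$ and
$$
\frac{S_n-\E[S_n]}{\sqrt{\Var(S_n)}}\to_d N(0,1).
$$
\end{theorem}

\begin{proof}
Part (a) follows from (\ref{approx}) and the strong law for martingales with bounded increments.

For (b), let $V_k:=\Var(D_k\mid\F_{k-1})$. This is a function of $\bm X_{k-1}$. Since game $A'$ does not change the total profit,
$$
0\le V_k\le v_k:=(1_{\{w_k=B\}}+4\|\bm h_k\|)^2.
$$
By (\ref{h}), the sum of $v_k$ over any one block is at most $C_N$. With Lemma \ref{blocks}(i), this gives
$$
(\delta/N)^3\lfloor K_n/3\rfloor\le\E[M_n^2]=\sum_{k=1}^n\E[V_k]\le C_N(K_n+1).
$$
Lemma \ref{blocks}(ii) implies that $|\Cov(V_k,V_l)|\le C_Nv_kv_le^{-c_Nj}$ when the blocks containing $k$ and $l$ are $j$ apart. Summing block by block, we get $\Var(V_1+\cdots+V_n)\le C_N(K_n+1)$. Hence $(V_1+\cdots+V_n)/\E[M_n^2]\to1$ in probability. A martingale with this property, bounded increments, and $\E[M_n^2]\to\infty$ satisfies $M_n/\sqrt{\E[M_n^2]}\to_dN(0,1)$ (Brown 1971). Both conclusions now follow from (\ref{approx}).
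\end{proof}

By a \textit{pattern} we mean a periodic schedule that contains both letters. For a pattern $w$, (\ref{contract}) shows that $m_n$ approaches a periodic sequence geometrically fast. Hence there is a constant $\mu_w^{(N)}$ such that $\E[S_n]=n\mu_w^{(N)}+O(1)$ and $S_n/n\to\mu_w^{(N)}$ a.s. We can now state the main result.

\begin{theorem}\label{classification}
Let game $B$ be capital-dependent or history-dependent and satisfy \emph{(\ref{fair})}. Let $N\ge1$, and let the initial distribution be arbitrary.

\emph{(a)} Suppose that $N\ge2$ or that $B$ is history-dependent. Then a schedule satisfies $\liminf S_n/n>0$ a.s.\ if and only if $\beta>0$ and $\liminf R_n/n>0$. For every pattern $w$, the mean $\mu_w^{(N)}$ is positive, zero, or negative according as $\beta$ is.

\emph{(b)} Suppose that $N=1$ and $B$ is capital-dependent. Then the first assertion of \emph{(a)} holds with $R_n^*$ in place of $R_n$. The second holds for every pattern except strict alternation of $A$ and $B$, whose mean is $0$.
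\end{theorem}

\begin{proof}
Combine Theorem \ref{thm-limit}(a) with Theorems \ref{thm-capital}, \ref{thm-history}, and \ref{thm-ensemble}. For a pattern, $R_n/n$ has a positive limit. So does $R_n^*/n$, unless all but finitely many runs are preceded by $ABA$. That happens exactly when the pattern alternates strictly, and then $R_n^*$ is bounded.
\end{proof}

By (\ref{betas}), the case $w=A^rB^s$ gives the sign theorems of Ethier and Lee (2009, 2012) for the coins (\ref{rho}) and proves their conjecture for the coins (\ref{kappa}).

The theorem extends to random schedules chosen independently of the play, by conditioning. For example, a stationary ergodic schedule in which both letters occur has $R_n/n\to\P(w_1w_2=AB)>0$, so in case (a) it is winning whenever $\beta>0$.

One can also restore the customary bias. Let $N\ge2$ and replace each $p_x$ by $p_x-\eps$, which makes game $B$ losing. If $M_n$ is still built from the unbiased $m_n$ and $\bm h_n$, the conditional means of its increments are at most $C\eps$ in absolute value. So if $\beta>0$, then
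$$
\liminf_{n\to\infty}S_n/n\ge c_N\liminf_{n\to\infty}R_n/n-C\eps\quad\text{a.s.}
$$
Thus a single $\eps>0$ produces the paradox for all schedules whose lower switching frequency exceeds a given positive number.

\section{Remark on the best and worst patterns}

For the capital-dependent game and $N\ge3$, the two-block patterns turn out to be the least profitable ones. Describe a pattern with $r$ $A$s and $s$ $B$s per period by the numbers $s_i$ of $B$s between the $i$th and $(i+1)$st $A$. Thus $s_{i+r}=s_i$ and $s_1+\cdots+s_r=s$. Call the pattern \textit{balanced} if $s_i=\lfloor is/r\rfloor-\lfloor(i-1)s/r\rfloor$. The principle that convexity favors balanced sequences is familiar from Hajek (1985).

\begin{theorem}
Let game $B$ be capital-dependent with $\beta>0$, and let $N\ge3$. Among patterns with $r$ $A$s and $s$ $B$s per period, $\mu_w^{(N)}$ is minimized by $A^rB^s$ and maximized by the balanced pattern.
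\end{theorem}

\begin{proof}
Put $G(j):=\sum_{k=0}^{j-1}\bm u\bm Q_B^k\bm\zeta$. We first show that $G$ is concave. Let $\bm H:=(\bm I+\bm P_B)/2$ and $g_k:=\bm u\bm H^k\bm\zeta$. By (\ref{CH1}) and (\ref{start}), $g_0=g_1=\beta$ and $g_{k+2}=g_{k+1}/2-\Delta g_k/4$, so
$$
\sum_{k\ge0}g_kx^k=\frac{\beta(1+x/2)}{(1-ax/2)(1-bx/2)}.
$$
Hence $g_k\ge0$, and the recursion then shows that $g_k$ is nonincreasing. Since $\bm Q_B=(1-2/N)\bm I+(2/N)\bm H$, we have $\bm u\bm Q_B^k\bm\zeta=\E[g_J]$ with $J$ binomial$(k,2/N)$. This is nonincreasing in $k$, as required.

Next, $\bm Q_A=t\bm I+(1-t)\bm1\bm u$ with $t:=1-3/N\in[0,1)$. So $m_n$ can be computed as though each $A$ independently resets the distribution to $\bm u$ with probability $1-t$ and otherwise does nothing. Summing over the intervals between consecutive resets gives
$$
(r+s)\mu_w^{(N)}=(1-t)^2\sum_{l\ge1}t^{l-1}\sum_{i=1}^rG(s_{i+1}+\cdots+s_{i+l}),
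$$
with $0^0:=1$. Fix $l$ and let $j:=\lfloor l/r\rfloor$. The $r$ arguments of $G$ are integers in $[js,(j+1)s]$ with sum $ls$. For $A^rB^s$ they all lie at the endpoints of this interval, and for the balanced pattern they differ by at most 1. By concavity, these configurations respectively minimize and maximize the inner sum.
\end{proof}

\section{Variance parameter for large ensembles}\label{variance}

Let $N\ge2$. Fix a pattern $w$ with $r$ $A$s and $s$ $B$s per period, and put $\gamma:=r/(r+s)$. We compare it with the random mixture $(\gamma,1-\gamma)$, in which each turn is independently $A'$ with probability $\gamma$. What we say about mixtures holds for all $\gamma\in(0,1)$. Implied constants may now depend on $w$ or $\gamma$, but not on $N$.

By Lemma \ref{blocks}(ii), the $N$-player chain observed once per period has a unique stationary distribution, and it converges to this distribution from every initial state. Uniqueness makes the distribution exchangeable. Start the chain from it, and take $\bm\nu$ in Section \ref{limits} to be its one-player marginal. Then $m_n$, $\bm h_n$, and the law of $\bm X_n$ are periodic. Writing $\langle\cdot\rangle$ for the average over one period, we have $\mu_w^{(N)}=\langle m_n\rangle$ and
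\begin{equation}\label{sigma}
(\sigma_w^{(N)})^2:=\lim_{n\to\infty}\frac{\Var(S_n)}n=\big\langle\E[D_n^2]\big\rangle-\big\langle\E[\E[D_n\mid\F_{n-1}]^2]\big\rangle.
\end{equation}
By convergence to the periodic regime, the limit is the same for every initial distribution.

For the mixture, let $\bm\pi$ be the stationary distribution of the irreducible generator $\bm L:=\gamma\bm L_A+(1-\gamma)\bm L_B$. Put $\mu(\gamma):=(1-\gamma)\bm\pi\bm\zeta$, and let $\bm h$ be the solution of
\begin{equation}\label{poisson}
\bm L\bm h+(1-\gamma)\bm\zeta=\mu(\gamma)\bm1,\qquad\bm\pi\bm h=0.
\end{equation}
A single player has transition matrix $\bm I+\bm L/N$, so $M_n^{[i]}$ is again a martingale if we take $\bm h_n:=\bm h$ and $m_n:=\mu(\gamma)$. Hence the mixture has mean $\mu(\gamma)$ for every $N$, and its variance parameter $(\sigma_{(\gamma,1-\gamma)}^{(N)})^2$ is given by (\ref{sigma}) with period 1.

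Both variance parameters are positive. For the pattern this is Theorem \ref{thm-limit}(b). For the mixture, conditioning on the schedule gives $\Var(S_n)\ge c_N(1-\gamma)n-C_N$. So the positivity assumed by Ethier and Lee (2012) always holds.

\begin{lemma}\label{averaging}
We have $\mu_w^{(N)}=\mu(\gamma)+O(1/N)$. For both the pattern and the mixture in the stationary regime, $\osc(\bm h_n-\bm h)=O(1/N)$ and the law of $(X_n^{[1]},X_n^{[2]})$ is $\bm\pi\otimes\bm\pi+O(1/N)$, uniformly in $n$.
\end{lemma}

\begin{proof}
For the pattern, (\ref{h}) reads
$$
N(\bm h_{n-1}-\bm h_n)=\bm L_{w_n}\bm h_n+\bm\zeta_{w_n}-m_n\bm1.
$$
The right side is bounded uniformly in $N$, so $\bm h_n=\bm h_0+O(1/N)$. Averaging over a period gives $\bm L\bm h_0+(1-\gamma)\bm\zeta-\mu_w^{(N)}\bm1=O(1/N)$. Multiplication by $\bm\pi$ yields the first assertion. It then follows that $\bm L(\bm h_0-\bm h)=O(1/N)$. This yields the second, because the null space of $\bm L$ consists of the constants.

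The pair $(X_n^{[1]},X_n^{[2]})$ is a Markov chain, and both players take part in a given turn with probability $O(N^{-2})$. So its transition matrix at turn $n$ is
$$
\bm I+N^{-1}(\bm L_{w_n}\otimes\bm I+\bm I\otimes\bm L_{w_n})+O(N^{-2}).
$$
Its periodic law $\bm\chi_n$ therefore satisfies $\bm\chi_n=\bm\chi_0+O(1/N)$. Summing $N(\bm\chi_n-\bm\chi_{n-1})$ over a period gives $\bm\chi_0(\bm L\otimes\bm I+\bm I\otimes\bm L)=O(1/N)$. The generator in parentheses is irreducible with stationary distribution $\bm\pi\otimes\bm\pi$, and the last assertion follows. For the mixture, replace $\bm L_{w_n}$ by $\bm L$.
\end{proof}

Define $d_\pm(x):=\pm1+h(x^\pm)-h(x)$ and $\bar d_\pm:=\sum_x\pi_xd_\pm(x)$, and put
\begin{align*}
v(\gamma)&:=\sum_x\pi_x\big\{[\gamma+(1-\gamma)p_x]d_+(x)^2+[\gamma+(1-\gamma)q_x]d_-(x)^2\big\},\\
\sigma^2(\gamma)&:=v(\gamma)+2\gamma\bar d_+\bar d_--\mu(\gamma)^2.
\end{align*}

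\begin{theorem}\label{thm-variance}
For every pattern $w$ in which $A'$ has frequency $\gamma$,
\begin{align*}
(\sigma_{(\gamma,1-\gamma)}^{(N)})^2&=\sigma^2(\gamma)+O(1/N),\\
(\sigma_w^{(N)})^2&=\sigma^2(\gamma)-\gamma(1-\gamma)\mu'(\gamma)^2+O(1/N).
\end{align*}
\end{theorem}

\begin{proof}
By (\ref{D}) and Lemma \ref{averaging}, a player $i$ who wins or loses at turn $n$ has $D_n^{[i]}=d_\pm(X_{n-1}^{[i]})+O(1/N)$. The participants are drawn independently of $\bm X_{n-1}$, which is exchangeable. Up to $O(1/N)$, their states are therefore independent with law $\bm\pi$. For both the pattern and the mixture it follows that
\begin{equation}\label{squares}
\Big\langle\sum_i\E[(D_n^{[i]})^2]\Big\rangle=v(\gamma)+O(1/N).
\end{equation}
The only cross terms in $D_n^2$ come from the two participants in game $A'$, so
$$
\langle\E[D_n^2]\rangle=v(\gamma)+2\gamma\bar d_+\bar d_-+O(1/N).
$$

For the mixture, $\E[D_n\mid\F_{n-1}]=\mu(\gamma)$ by (\ref{poisson}), and (\ref{sigma}) gives the first formula. For the pattern, put $\bm g_A:=\bm L_A\bm h$ and $\bm g_B:=\bm L_B\bm h+\bm\zeta$. Then
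$$
\E[D_n\mid\F_{n-1}]=\frac1N\sum_ig_{w_n}(X_{n-1}^{[i]})+O(1/N),
$$
and by Lemma \ref{averaging} this has second moment $(\bm\pi\bm g_{w_n})^2+O(1/N)$. Multiplying (\ref{poisson}) by $\bm\pi$ gives $\gamma\bm\pi\bm g_A+(1-\gamma)\bm\pi\bm g_B=\mu(\gamma)$. The solution $\bm h$ is rational in $\gamma$, so we can also differentiate (\ref{poisson}) before multiplying by $\bm\pi$. This gives $\bm\pi\bm g_A-\bm\pi\bm g_B=\mu'(\gamma)$. Hence
$$
\langle(\bm\pi\bm g_{w_n})^2\rangle=\gamma(\bm\pi\bm g_A)^2+(1-\gamma)(\bm\pi\bm g_B)^2=\mu(\gamma)^2+\gamma(1-\gamma)\mu'(\gamma)^2,
$$
and (\ref{sigma}) gives the second formula.
\end{proof}

This proves the first variance conjecture and (\ref{gap}). As a check, take (\ref{rho}) with $\rho=1/3$. Then $\mu(\gamma)=48\gamma(1-\gamma)/(169+382\gamma+169\gamma^2)$, so $\mu'(1/2)=-105792/1609^2$ and
$$
\frac{\mu'(1/2)^2}4=\frac{2797986816}{1609^4}=\frac{5941525691817}{13404609664322}-\frac{5935929718185}{13404609664322}.
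$$
The last two fractions are the limits that Ethier and Lee (2012) computed for the mixture $(1/2,1/2)$ and for the pattern $A'B$.

\section{Sample variance for large ensembles}

The spread of the players' profits after $n$ turns is measured by
$$
(\hat\sigma^{(N)})_n^2:=\frac1{N-1}\sum_{i=1}^N\Big(S_n^{[i]}-\frac{S_n}N\Big)^2.
$$
To leading order in $N$, this quantity does not distinguish a pattern from the corresponding mixture.

\begin{theorem}
For the mixture $(\gamma,1-\gamma)$, and for every pattern in which $A'$ has frequency $\gamma$,
$$
\lim_{n\to\infty}n^{-1}\E[(\hat\sigma^{(N)})_n^2]=\frac{v(\gamma)}N+O(N^{-2}),
$$
and $v(\gamma)>0$.
\end{theorem}

\begin{proof}
The variables $S_n^{[i]}-S_n/N$ and $M_n^{[i]}-M_n/N$ differ by a bounded amount. Hence $N-1$ times the limit equals
\begin{align*}
&\lim_{n\to\infty}\frac1n\Big(\sum_i\E[(M_n^{[i]})^2]-\frac1N\E[M_n^2]\Big)\\
&\qquad=\Big\langle\sum_i\E[(D_n^{[i]})^2]\Big\rangle-\Big\langle\sum_i\E[\E[D_n^{[i]}\mid\F_{n-1}]^2]\Big\rangle-\frac{(\sigma^{(N)})^2}N,
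\end{align*}
where $(\sigma^{(N)})^2$ is the relevant variance parameter. The first term is $v(\gamma)+O(1/N)$ by (\ref{squares}). The second is $O(1/N)$, because $D_n^{[i]}$ is bounded and is nonzero with conditional probability at most $2/N$. The third is $O(1/N)$ by Theorem \ref{thm-variance}. Finally, the sum of $d_+$ around a cycle of the map $x\mapsto x^+$ is the length of that cycle. So $d_+$ is not identically 0, and $v(\gamma)>0$.
\end{proof}

This proves the second variance conjecture. For $\rho=1/3$ we find $v(1/2)\approx1.41637$, in agreement with the formula of Ethier and Lee (2012, Section 9).

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Brown, B. M. (1971) Martingale central limit theorems. \textit{Ann. Math. Statist.} \textbf{42} 59--66.
\item Dinis, L. (2008) Optimal sequence for Parrondo games. \textit{Phys. Rev. E} \textbf{77} 021124.
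\item Ethier, S. N. and Lee, J. (2009) Limit theorems for Parrondo's paradox. \textit{Electron. J. Probab.} \textbf{14} 1827--1862.
\item Ethier, S. N. and Lee, J. (2012) Parrondo's paradox via redistribution of wealth. \textit{Electron. J. Probab.} \textbf{17} (20) 1--21. Our citations follow the September 2011 version, arXiv:1109.4454.
\item Hajek, B. (1985) Extremal splittings of point processes. \textit{Math. Oper. Res.} \textbf{10} 543--556.
\item Liang, H. and Chen, Z. (2023) Proof of a conjecture about Parrondo's paradox for two-armed slot machines. arXiv:2310.08935.
\item Luck, J.-M. (2019) Parrondo games as disordered systems. \textit{Eur. Phys. J. B} \textbf{92}. arXiv:1905.04140.
\item Parrondo, J. M. R., Harmer, G. P., and Abbott, D. (2000) New paradoxical games based on Brownian ratchets. \textit{Phys. Rev. Lett.} \textbf{85} 5226--5229.
\item Pyke, R. (2003) On random walks and diffusions related to Parrondo's games. In \textit{Mathematical Statistics and Applications: Festschrift for Constance van Eeden}, Institute of Mathematical Statistics, 185--216.
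\item Sethuraman, S. and Varadhan, S. R. S. (2005) A martingale proof of Dobrushin's theorem for non-homogeneous Markov chains. \textit{Electron. J. Probab.} \textbf{10} 1221--1235.
\item Toral, R. (2002) Capital redistribution brings wealth by Parrondo's paradox. \textit{Fluct. Noise Lett.} \textbf{2} L305--L311.
\end{list}

\end{document}
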